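\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Optimal unimodular lattices in dimensions $49$, $50$, $51$, $57$
and $58$: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a shorter proof of Harada's theorem that an optimal unimodular
lattice has minimum norm $4$ in dimension $49$ and minimum norm $5$ in
dimensions $50$, $51$, $57$ and $58$. All five upper bounds follow from
one divisibility condition, which is proved by Poisson summation and the
residue theorem and is tested by hand modulo $8$. Existence in dimension
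$49$ is also proved by hand. In the other four dimensions we keep
Harada's examples, whose minimum norms rest on his machine computation.
\end{abstract}

\section{Introduction}\label{Sec:1}

A lattice in $\RR^n$ is \emph{unimodular} if it coincides with its dual.
Write $\mu(n)$ for the greatest minimum norm that such a lattice can have,
and call the lattices that attain it \emph{optimal}.

Conway and Sloane~\cite{CS98} found $\mu(n)$ for $n\le33$ by studying the
theta series of the shadow. Bachoc, Nebe and Venkov~\cite{BNV} settled
dimensions $34$ and $35$ by using harmonic theta series as well, and
Kubischta~\cite{Kubischta} settled dimension $37$, the last open case up
to $48$. Shi, Yang and Sol\'e~\cite{SYS} treated several dimensions
between $49$ and $61$. Harada~\cite{Harada} proved that
\begin{equation}\label{eq:main}
 \mu(49)=4\quad\text{and}\quad\mu(50)=\mu(51)=\mu(57)=\mu(58)=5.
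\end{equation}
He takes the upper bounds in dimensions $50$, $51$ and $57$ from
Gaborit~\cite{Ga04}. In dimensions $49$ and $58$, he expands the ordinary
and harmonic theta series of the lattice and of its shadow, restricts the
numbers of short shadow vectors, finds a vector of norm $7$, and obtains
a congruence for the second moments of the shadow along that vector.

We replace all of these steps by Proposition~\ref{prop:div}: if there is
a unimodular lattice in dimension $n$ with minimum norm greater than $m$,
then a certain integer $C(n,m)$ is divisible by $2^{12m+3-n}$. The proof
counts no vectors and uses no structure theorem for modular forms.
The idea of reducing second moments of the shadow modulo a power of $2$
comes from~\cite{Harada}, which builds on the method of~\cite{BNV}.
The formulation by a constant term, and the use of two lattice vectors
with a prescribed inner product, are modelled on the congruences modulo
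$24$ of Borcherds (\cite[Theorem~12.1]{B95}, \cite[Theorem~11.2]{B98}).
None of these results is assumed.

For the lower bound in dimension $49$, we replace the computer
constructions of~\cite{Harada} and~\cite{SYS} by the averaging argument
of Conway and Thompson. We do not simplify the lower bounds in dimensions
$50$, $51$, $57$ and $58$. There we write down four lattices found by
Harada, and we rely on his machine check that they have no nonzero vector
of norm less than $5$. No other step of the proof needs a computer.

Section~\ref{Sec:2} collects notation and classical formulas.
The upper bounds are proved in Section~\ref{Sec:3}.
Section~\ref{Sec:4} gives the lower bounds and completes the proof
of~\eqref{eq:main}.

\section{Preliminaries}\label{Sec:2}

\subsection{Unimodular lattices}

Let $L\subset\RR^n$ be a unimodular lattice. The \emph{norm} of a vector
$x$ is $(x,x)$, and $\min(L)$ is the least norm of a nonzero vector of
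$L$. The map $x\mapsto(x,x)\bmod2$ is a homomorphism on $L$. Its kernel
is denoted by $L_0$. The \emph{shadow} of $L$ is
\[
 S=\{s\in\RR^n\mid 2(s,x)\in(x,x)+2\ZZ\text{ for all }x\in L\}.
\]
It is a coset of $L$ with $S=-S$ and $2S\subset L$. By definition,
$(s,u)\in\ZZ$ for $s\in S$ and $u\in L_0$.

If $n\ge3$, then there are $u,v\in L_0$ such that $(u,v)$ is odd. Indeed,
the inner product is nondegenerate on $L/2L$, so the subspace $L_0/2L$,
whose dimension is at least $n-1>n/2$, is not totally isotropic.

\subsection{Theta series}

Let $z$ lie in the upper half-plane $\mathcal H$, and put $q=e^{\pi iz}$
and $D=q\,d/dq=(\pi i)^{-1}d/dz$. We write $\CT(f)$ for the coefficient of
$q^0$ in a series $f$. The Jacobi theta series
\[
 \theta_2=2q^{1/4}\sum_{j\ge0}q^{j(j+1)},\qquad
 \theta_3=\sum_{j\in\ZZ}q^{j^2},\qquad
 \theta_4=\sum_{j\in\ZZ}(-q)^{j^2}
\]
have no zeros in $\mathcal H$. Put $U=\theta_3^4\theta_4^4$ and
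\begin{equation}\label{eq:Delta}
 \Delta=\frac{\theta_2^4\theta_4^4}{16}
 =q\,(1-8q+28q^2-64q^3+126q^4+\cdots)\in\ZZ[[q]].
\end{equation}
The classical transformation laws~\cite[Chapter~4, \S4.1]{SPLAG} give
\begin{equation}\label{eq:jacobi}
\begin{aligned}
 \theta_3(-1/z)&=(z/i)^{1/2}\theta_3(z),&
 \Delta(-1/z)&=z^4\Delta(z),\\
 \theta_3(1-1/z)&=(z/i)^{1/2}\theta_2(z),\quad&
 \Delta(1-1/z)&=-z^4U(z)/16.
\end{aligned}
\end{equation}

For $X=L$ or $S$, and for fixed $u,v\in\RR^n$, define
\[
 \theta_X=\sum_{x\in X}q^{(x,x)}\quad\text{and}\quad
 M_X=\sum_{x\in X}(x,u)(x,v)\,q^{(x,x)}.
\]
Let $(\varepsilon,X)$ be $(0,L)$ or $(1,S)$. Since
$e^{\pi i(x,x)}=e^{2\pi i(x,s)}$ for $x\in L$ and $s\in S$, Poisson
summation gives, for $w\in\RR^n$,
\[
 \sum_{x\in L}e^{\pi i(\varepsilon-1/z)(x,x)+2\pi i(x,w)/z}
 =(z/i)^{n/2}e^{\pi i(w,w)/z}\sum_{x\in X}q^{(x,x)}e^{2\pi i(x,w)}.
\]
Evaluating this identity and its second derivative in the directions $u$
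and $v$ at $w=0$, we get
\begin{equation}\label{eq:poisson}
\begin{aligned}
 \theta_L(\varepsilon-1/z)&=(z/i)^{n/2}\theta_X(z),\\
 M_L(\varepsilon-1/z)&=(z/i)^{n/2}
 \Bigl(z^2M_X(z)+\frac{(u,v)z}{2\pi i}\,\theta_X(z)\Bigr).
\end{aligned}
\end{equation}

\section{Upper bounds on minimum norms}\label{Sec:3}

\subsection{A divisibility condition}

\begin{lem}\label{lem:residue}
Let $G$ be holomorphic on $\mathcal H$ with $G(z+2)=G(z)$ and
$G(-1/z)=z^2G(z)$, and put $G^*(z)=z^{-2}G(1-1/z)$. Then
$2\CT(G)+\CT(G^*)=0$.
\end{lem}

\begin{proof}
The differential $G(z)\,dz$ is invariant under the theta group $\Gamma$,
generated by $z\mapsto z+2$ and $z\mapsto-1/z$. It therefore defines a
holomorphic differential on $\Gamma\backslash\mathcal H$. This surface is
compactified by two cusps, $\infty$ of width $2$ and $1$ of width $1$.
At $\infty$, a local parameter is $q$, and the residue is
$\CT(G)/(\pi i)$. The substitution $z\mapsto1-1/z$ turns the differential
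into $G^*(z)\,dz$ and makes $q^2$ a local parameter at the cusp $1$, so the
residue there is $\CT(G^*)/(2\pi i)$. The two residues sum to zero.
\end{proof}

For positive integers $n$ and $m$, define the integer
\begin{equation}\label{eq:C}
 C(n,m)=\CT\Bigl(\theta_3^{8m-n}\Delta^{-m}\,\frac{D\Delta}{\Delta}\Bigr).
\end{equation}

\begin{prop}\label{prop:div}
Let $3\le n\le12m+3$. If some unimodular lattice $L$ in dimension $n$
has $\min(L)>m$, then $2^{12m+3-n}$ divides $C(n,m)$.
\end{prop}

\begin{proof}
Choose $u,v\in L_0$ with $(u,v)$ odd, and put
\[
 W=8M_L-(u,v)\,\theta_L\frac{D\Delta}{\Delta}
 \quad\text{and}\quad
 W^*=8M_S-(u,v)\,\theta_S\frac{DU}{U}.
\]
Logarithmic differentiation of~\eqref{eq:jacobi} gives
\[
 \frac{D\Delta}{\Delta}(-1/z)=z^2\frac{D\Delta}{\Delta}(z)+\frac{4z}{\pi i},
 \qquad
 \frac{D\Delta}{\Delta}(1-1/z)=z^2\frac{DU}{U}(z)+\frac{4z}{\pi i}.
\]
The terms $4z/(\pi i)$ cancel the last term of~\eqref{eq:poisson}, so that
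\[
 W(-1/z)=(z/i)^{n/2}z^2W(z),\qquad
 W(1-1/z)=(z/i)^{n/2}z^2W^*(z).
\]
By~\eqref{eq:jacobi}, Lemma~\ref{lem:residue} now applies to
\[
 G=W\,\theta_3^{8m-n}\Delta^{-m},\quad\text{with}\quad
 G^*=(-16)^m\,W^*\,\theta_2^{8m-n}U^{-m}.
\]

Since $\min(L)>m$, we have $M_L=O(q^{m+1})$ and $\theta_L=1+O(q^{m+1})$.
Hence
\[
 \CT(G)=-(u,v)\,C(n,m).
\]

Next, all coefficients of $W^*$ are divisible by $16$. Indeed, the
coefficients of $M_S$ are even, because $(s,u)(s,v)$ is an integer that
takes the same value at $s$ and $-s$ and vanishes at $s=0$. Also $U$ is a
series in $q^2$, and $U\equiv1\pmod 8$ because
$\theta_3\theta_4\equiv1\pmod2$. Thus $DU/U\equiv0\pmod{16}$.

Finally, $\theta_2/(2q^{1/4})$ and $U$ are units of $\ZZ[[q]]$. It follows
that
\[
 2(u,v)\,C(n,m)=\CT(G^*)\in16^m\cdot16\cdot2^{8m-n}\ZZ=2^{12m+4-n}\ZZ.
\]
Since $(u,v)$ is odd, this is the assertion.
\end{proof}

In the next two proofs, congruences between power series are taken
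modulo $q^5$ as well.

\subsection{Dimension 49}

\begin{prop}\label{prop:49}
$\mu(49)\le4$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:div}, it suffices to show that $4$ does not
divide $C(49,4)$. This number is the coefficient of $q^4$ in
$\theta_3^{-17}(\Delta/q)^{-4}D\Delta/\Delta$. Work modulo $4$.
By~\eqref{eq:Delta}, we have $\Delta/q\equiv1+2q^4$, so
$(\Delta/q)^{-4}\equiv1$ and $D\Delta/\Delta\equiv1$. Since
$\theta_3^2\equiv1$, we also have
$\theta_3^{-17}\equiv\theta_3\equiv1+2q+2q^4$.
Hence $C(49,4)\equiv2\pmod4$.
\end{proof}

\subsection{Dimensions 50, 51, 57 and 58}

\begin{prop}\label{prop:rest}
$\mu(n)\le5$ for $n\in\{50,51,57,58\}$.
\end{prop}

\begin{proof}
Since $63-n\ge5$, it suffices by Proposition~\ref{prop:div} to show that
$32$ does not divide $C(n,5)$. Put $d=n-40$, and note that $4\nmid d$.
The derivative $D(\theta_3^{-d}\Delta^{-5})$ has constant term zero, so
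\[
 5\,C(n,5)=\CT\bigl(\Delta^{-5}D(\theta_3^{-d})\bigr)=-2dA,
\]
where $A$ is the coefficient of $q^4$ in the product of the following
three series, which we reduce modulo $8$ by the binomial theorem:
\begin{align*}
 D\theta_3/(2q)&\equiv1+4q^3,\\
 \theta_3^{-d-1}&\equiv1-2(d+1)(q+q^4)+4\tbinom{d+2}{2}q^2,\\
 (\Delta/q)^{-5}&\equiv(1+4q^2+6q^4)^{-5}\equiv1+4q^2+2q^4.
\end{align*}
A product of two nonconstant terms in degree $4$ is divisible by $8$.
Hence
\[
 A\equiv-2(d+1)+2=-2d\pmod8.
\]
If $d$ is odd, then $2dA\equiv4\pmod8$. If $d\equiv2\pmod4$, then
$2dA\equiv16\pmod{32}$. In neither case does $32$ divide $C(n,5)$.
\end{proof}

\begin{rem}
The exact values, which are not needed, are $C(49,4)=1870$ and
$C(n,5)=-50544$, $-43164$, $-14620$, $-13680$ for $n=50,51,57,58$.
The same test recovers other bounds that were first proved by separate
arguments. The values $C(33,3)=C(34,3)=-240$ and $C(35,3)=-264$ give
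$\mu(n)\le3$ for $n=33,34,35$ (\cite{CS98}, \cite{BNV}). The calculation
above with $d=19$ gives $C(59,5)\equiv4\pmod8$, and hence
$\mu(59)\le5$ (\cite{SYS}).
\end{rem}

\section{Existence of optimal unimodular lattices}\label{Sec:4}

\subsection{Dimension 49}

We use Siegel's formula~\cite{Siegel} in the following form (see
also~\cite[Chapter~20]{IK}). Let $n\ge5$ and $j\ge1$. Average the number of
vectors of norm $j$ over the classes $L$ in the genus of $\ZZ^n$, with
weights proportional to $1/|\Aut(L)|$. The result is
\begin{equation}\label{eq:siegel}
 \frac{\pi^{n/2}j^{n/2-1}}{\Gamma(n/2)}
 \sum_{t\ge1}\ \sum_{a\in(\ZZ/t\ZZ)^\times}
 \Bigl(\frac{g(a,t)}{t}\Bigr)^{n}e^{-2\pi iaj/t},
\end{equation}
where $g(a,t)=\sum_{x\bmod t}e^{2\pi iax^2/t}$. Every lattice in this genus
is unimodular. The following proof is the argument of Conway and
Thompson~\cite[p.~46]{MH}, applied as in~\cite[Section~3]{CS98}.

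\begin{prop}\label{prop:exist49}
$\mu(49)\ge4$.
\end{prop}

\begin{proof}
Let $n=49$. In~\eqref{eq:siegel}, the terms with $t=1$ and $t=2$ are $1$
and $0$. Since $|g(a,t)|\le\sqrt{2t}$, the other terms contribute at most
\[
 \sum_{t\ge3}t\,(2/t)^{49/2}\le27\,(2/3)^{49/2}\sum_{t\ge3}t^{-2}<10^{-3}
\]
to the double sum. Hence the average number of vectors of norm $1$, $2$
or $3$ is less than
\[
 1.001\cdot\frac{(2\pi)^{24}\,(1+2^{47/2}+3^{47/2})}{1\cdot3\cdot5\cdots47}
 <1.001\cdot\frac{(1.44\cdot10^{19})(1.64\cdot10^{11})}{1.19\cdot10^{30}}<2.
\]
These vectors occur in pairs $\pm x$, so some lattice in the genus has
none of them.
\end{proof}

\subsection{Dimensions 50, 51, 57 and 58}

Let $h=\lfloor n/2\rfloor$, and let $R$ be the $h\times h$ circulant matrix
with first row $r=(r_1,\ldots,r_h)$. Write $\one$ for the all-one column
vector of length $h$. According as $n$ is even or odd, put
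\[
 B=\frac1{\sqrt k}\begin{pmatrix}I_h&R\\0&kI_h\end{pmatrix}
 \quad\text{or}\quad
 B=\frac1{\sqrt k}\begin{pmatrix}I_h&\one&R\\0&b&c\,\one^T\\0&0&kI_h\end{pmatrix},
\]
where in the second case $k=b^2$ and $b$ divides $c$. In both cases $B$ is
triangular with determinant $1$. Hence its rows generate a unimodular
lattice as soon as $BB^T$ is integral. This happens when, modulo $k$,
\begin{equation}\label{eq:integral}
\begin{cases}
 RR^T\equiv-I_h&\text{for even }n,\\
 RR^T\equiv-I_h-\one\one^T\text{ and }b+c\sum_ir_i\equiv0&\text{for odd }n.
\end{cases}
\end{equation}
The lattice has minimum norm at least $5$ precisely when
\begin{equation}\label{eq:short}
 \text{no nonzero }y\in\ZZ^n\text{ satisfies }yBB^Ty^T\le4,
\end{equation}
and this is decided by a finite enumeration.

\begin{table}[thb]
\caption{Harada's lattices with minimum norm $5$}
\label{Tab:data}
\centering
\medskip
{\footnotesize
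\begin{tabular}{c|c|c|l}
\hline
$n$&$k$&$(b,c)$&\multicolumn{1}{c}{$r$}\\
\hline
$50$&$5$&--&$(2,3,4,3,2,0,1,4,1,0,1,0,4,0,0,2,2,4,1,3,2,2,0,4,2)$\\
$51$&$9$&$(3,3)$&$(4,2,1,7,3,7,3,4,3,8,5,6,2,2,3,1,7,0,7,6,6,3,5,7,5)$\\
$57$&$25$&$(5,20)$&$(6,6,17,22,9,6,15,2,4,20,12,7,17,4,$\\
&&&$\quad21,15,11,8,13,9,16,17,16,9,19,24,8,3)$\\
$58$&$5$&--&$(3,3,2,2,4,1,0,4,1,1,2,2,1,4,3,2,2,4,4,3,2,2,3,2,1,1,3,3,2)$\\
\hline
\end{tabular}
}
\end{table}

The four sets of parameters in Table~\ref{Tab:data}
satisfy~\eqref{eq:integral} and~\eqref{eq:short}. They give the lattices
that Harada obtains by Construction~A from his self-dual codes $C_{50}$,
$C_{51}$, $C_{57,1}$ and $C_{58,1}$. Both the parameters and their
verification in \textsc{Magma} are due to him~\cite[Section~4]{Harada},
and we have not rerun that computation. Thus
\begin{equation}\label{eq:lower}
 \mu(n)\ge5\quad\text{for }n\in\{50,51,57,58\}.
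\end{equation}
Another example in dimension $58$ is given in~\cite{SYS}.

\subsection{The values of $\mu(n)$}

Propositions~\ref{prop:49} and~\ref{prop:exist49} determine $\mu(49)$.
Proposition~\ref{prop:rest} and~\eqref{eq:lower} determine the other four
values. This proves the following.

\begin{thm}[Harada]
We have $\mu(49)=4$ and $\mu(50)=\mu(51)=\mu(57)=\mu(58)=5$.
\end{thm}

\end{document}
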